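\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\title[Truncations of supersingular $p$-divisible groups]{A short proof of the truncation theorem for supersingular $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf ABSTRACT.} Nicole and Vasiu proved that, over an algebraically closed field of characteristic $p$, a supersingular $p$-divisible group of height $2d$ can be recovered from its $p^d$-torsion, with or without a principal quasi-polarization. We give short proofs of both statements by linear algebra. The isomorphism is found by solving one additive equation for an operator that shifts a chain of lattices. In the quasi-polarized case it is then corrected by Newton's method, in the same way for all primes.

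\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a $p$-divisible group $H$ over $k$, of dimension $d\ge 1$ and codimension $c\ge 1$. We say that $H[p^n]$ \emph{determines} $H$ if every $p$-divisible group $H'$ over $k$ with $H'[p^n]\cong H[p^n]$ is isomorphic to $H$. The least such $n\ge 1$ is denoted by $n_H$. Traverso obtained the bound $n_H\le cd+1$ in [Tr1, Thm.~3], and proposed a much smaller one in [Tr2, \S40, Conj.~4].

\begin{con}
$n_H\le\min\{c,d\}$.
\end{con}

This fails in general, the sharp bound being $\lfloor 2cd/(c+d)\rfloor$ (see [LNV, Cor.~1.4]). It does hold when $H$ is \emph{supersingular}, that is, when $\frac12$ is its only Newton slope; in that case $c=d$. The purpose of this note is to give simpler proofs of this theorem of Nicole and Vasiu and of its quasi-polarized form [NV, Thms.~1.2 and 1.3].

\begin{thm}\label{main}
If $H$ is supersingular of height $2d$, then $H[p^d]$ determines $H$.
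\end{thm}

The proof in [NV] has three parts. First, a congruence of Dieudonn\'e modules is normalized so that the second Frobenius is $gF$ with $g\equiv 1$ modulo $p^d$. Next, two inductions show that $p^d$ times any linear endomorphism lies in the span of the endomorphisms commuting with $F$. Finally, Lang's theorem is applied to the unit group of the endomorphism ring. The shortest later route known to us is that of Xiao [Xi, Thm.~1.2], which covers all isoclinic groups. It replaces the inductions by Katz's sharp slope estimate [Ka, \S1.5] and a duality argument, and it takes the other two parts from Vasiu's theory of level torsion [Va, Cor.~1.4.2]. The proof in [LNV] covers all Newton polygons, and uses deformation theory and the results of [GV].

The proof below needs no normalization, no level torsion and no Lang theorem for a non-commutative group. A supersingular Dieudonn\'e module is squeezed between two members of a lattice chain of period two. An operator therefore shifts this chain by $d$ steps as soon as it satisfies two inclusions. For the operator $F'F^{-1}-1$, one inclusion comes from the congruence $F'\equiv F$ and the other from the congruence $V'\equiv V$. After that, only an additive equation remains to be solved.

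\begin{thm}\label{mainpol}
Let $(H,\lambda)$ and $(H',\lambda')$ be principally quasi-polarized $p$-divisible groups over $k$, with $H$ supersingular of height $2d$. If $(H[p^d],\lambda[p^d])$ and $(H'[p^d],\lambda'[p^d])$ are isomorphic, then so are $(H,\lambda)$ and $(H',\lambda')$.
\end{thm}

In [NV] this theorem requires a quasi-polarized version of the normalization and, for $p=2$, group smoothening and N\'eron desingularization. Its extension to all Newton polygons in [LNV] relies on [NV] and [GV]. Here we correct the isomorphism of Theorem \ref{main} by successive approximation.

Several of our ingredients are known. Proposition \ref{lang} is the additive case of Lang's theorem [La]. The lattice of Lemma \ref{hull} and the bound for it are those of the theory of minimal isogenies [LO, \S1] (compare [NV, Lem.~2.4]), and the counting argument in its proof is that of [Ka, \S1.5] and [Zi, Lem.~9]. Frobenius-stable lattices of homomorphisms are used to compare truncations in [NV], [Va] and [LNV], and the last of these also works with valuations on Dieudonn\'e modules. The iteration in Section 4 is the usual Hensel argument for hermitian forms. Our contribution is the direct computation in Theorem \ref{lift} and its use in the quasi-polarized case.

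Section 2 constructs the lattice chain. Section 3 proves Theorem \ref{main}, and Section 4 proves Theorem \ref{mainpol}. Apart from classical Dieudonn\'e theory, everything we use is proved below.

\section{The lattice chain of a supersingular Dieudonn\'e module}

We write $W$ for the Witt ring of $k$, $B$ for $W[\frac1p]$, and $\sigma$ for their Frobenius automorphism.

\begin{prop}\label{lang}
If $\Phi$ is a $\sigma$-linear endomorphism of a free $W$-module $X$ of finite rank, then $\Phi-1:X\to X$ is surjective.
\end{prop}

\begin{proof}
On $X/pX\cong k^s$, the map $\Phi-1$ is an endomorphism of the algebraic group $\mathbb G_a^s$ with differential $-1$. Its kernel is finite, so it is surjective. Hence $X=(\Phi-1)X+pX$. Iterate this equality and use that $X$ is $p$-adically complete.
\end{proof}

\subsection{Dieudonn\'e modules}
A Dieudonn\'e module is a free $W$-module $M$ of finite rank with a $\sigma$-linear operator $F$ and a $\sigma^{-1}$-linear operator $V$ such that $FV=VF=p$. Both operators extend to bijections of $M_B:=M[\frac1p]$. Dieudonn\'e modules are anti-equivalent to $p$-divisible groups over $k$, and if $M$ corresponds to $H$, then $M/p^nM$ with its two operators corresponds to $H[p^n]$ (see [De, Ch.~III]).

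From now on $H$ is supersingular of height $2d$, and $M$ is its Dieudonn\'e module, of rank $2d$. By the Dieudonn\'e--Manin classification [De, Ch.~IV], $M_B$ has a basis of vectors fixed by
$$\tau:=p^{-1}F^2=V^{-1}F.$$

\begin{lem}\label{hull}
The module $L:=\sum_{i\ge 0}\tau^iM$ is a lattice in $M_B$, and
$$FL=VL\subseteq L,\qquad F^2L=pL,\qquad F^{d-1}L\subseteq M.$$
\end{lem}

\begin{proof}
Rescaling a $\tau$-fixed basis gives a lattice $\Lambda=\tau\Lambda$ containing $M$. Then $M\subseteq L\subseteq\Lambda$, so $L$ is a lattice. The lattices $\tau L\subseteq L$ have the same colength in $\Lambda$, so $\tau L=L$. This says that $FL=VL$ and $F^2L=pL$. As $F$ commutes with $\tau$, we have $FL\subseteq L$. Since $F$ maps $L/FL$ bijectively onto $FL/pL$, we get $\dim_kL/FL=d$.

Put $S_j:=\sum_{0\le i<j}\tau^iM$, so that $S_0=0$. The increasing sequence $S_j+FL$ has union $L$ and satisfies
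$$S_{j+1}+FL=M+\tau(S_j+FL).$$
It is therefore strictly increasing until it reaches $L$, and so $L=S_d+FL$. As $FS_d\subseteq S_d$, this gives $L=S_d+F^2L=S_d+pL$. By Nakayama's lemma $L=S_d$. Thus
\[F^{d-1}L=V^{d-1}L=\sum_{0\le i<d}V^{d-1-i}F^iM\subseteq M.\qedhere\]
\end{proof}

\subsection{The chain and its shifts}\label{chain}
The lattices $L_i:=F^iL$, for $i\in\mathbb Z$, form a decreasing chain with
\begin{equation}\label{period}
FL_i=VL_i=L_{i+1},\qquad pL_i=L_{i+2}.
\end{equation}
For the rest of the paper we fix an integer $n\ge 1$ such that
\begin{equation}\label{squeeze}
L_{n-1}\subseteq M\subseteq L_0.
\end{equation}
By Lemma \ref{hull}, \emph{we may take $n=d$}. For $r\in\mathbb Z$ let
$$I_r:=\{f\in\End_B(M_B)\mid fL_i\subseteq L_{i+r}\text{ for all }i\}.$$
By \eqref{period} it is enough to test two consecutive values of $i$, so $I_r$ is a lattice in $\End_B(M_B)$. We have $I_rI_s\subseteq I_{r+s}$ and $I_{r+2}=pI_r$. In particular, for $r\ge1$ the powers of any $f\in I_r$ tend to $0$, and the geometric series shows that
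\begin{equation}\label{unit}
\text{if $r\ge 1$, $f\in I_r$ and $fM\subseteq M$, then $1+f\in\GL(M)$.}
\end{equation}

\section{Proof of Theorem \ref{main}}

\begin{thm}\label{lift}
Let $(F',V')$ be a second Dieudonn\'e module structure on the $W$-module $M$, with $F'\equiv F$ and $V'\equiv V$ modulo $p^n$. Then there is $f\in I_n$ such that $h:=1+f$ lies in $\GL(M)$ and $F'h=hF$.
\end{thm}

\begin{proof}
Put $N:=L_{n-1}$. By \eqref{squeeze} we have $N\subseteq M$ and $p^nM\subseteq L_{2n}$, so
\begin{equation}\label{cong}
(F'-F)N\subseteq L_{2n},\qquad (V'-V)N\subseteq L_{2n}.
\end{equation}
Now $L_{2n}\subseteq L_{n+1}=pN$. Hence $F'$ and $V'$ preserve $N$ and act on $N/pN$ as $F$ and $V$ do. Both $F'N$ and $V'N$ contain $F'V'N=pN$, so both equal $L_n$. Thus $F'L_{n-1}=L_n$ and $F'L_n=F'V'N=L_{n+1}$. Multiplying by powers of $p$, we get $F'L_i=L_{i+1}$ for all $i$. It follows that the $\sigma$-linear map
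$$\Phi(f):=F'fF^{-1}$$
on $\End_B(M_B)$ preserves $I_n$.

The operator $e:=\Phi(1)-1=F'F^{-1}-1$ satisfies $eF=F'-F$ and $pe=F'(V-V')$. So \eqref{cong} gives
$$eL_n=eFN\subseteq L_{2n},\qquad eL_{n+1}=peN\subseteq F'L_{2n}=L_{2n+1}.$$
This means that $e\in I_n$. By Proposition \ref{lang} there is $f\in I_n$ with $\Phi(f)-f=-e$. Then $\Phi$ fixes $h=1+f$, that is, $F'h=hF$. Finally $fM\subseteq fL_0\subseteq L_n\subseteq M$, so $h\in\GL(M)$ by \eqref{unit}.
\end{proof}

\begin{cor}\label{cor}
The truncation $H[p^n]$ determines $H$.
\end{cor}

\begin{proof}
Let $H'$ be any $p$-divisible group over $k$ with $H'[p^n]\cong H[p^n]$, and let $M'$ be its Dieudonn\'e module. Lift the resulting isomorphism $M/p^nM\cong M'/p^nM'$ to a $W$-linear isomorphism $M\cong M'$. The operators of $M'$ then become operators $F',V'$ on $M$ as in Theorem \ref{lift}, and $h$ is an isomorphism of Dieudonn\'e modules $(M,F)\to(M,F')$.
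\end{proof}

Taking $n=d$ proves Theorem \ref{main}.

\begin{rmk}\label{refined}
We also recover the finer bound $n_H\le q+1$ of [NV, Cor.~3.2]. The invariant $q$ used there satisfies $F^qM\subseteq M_0\subseteq M$ for some lattice $M_0$ with $\tau M_0=M_0$. The lattice $F^{-q}M_0$ is $\tau$-stable and contains $M$, so it contains $L$. Hence $L_q\subseteq M$, and \eqref{squeeze} holds with $n=q+1$. For $d\ge2$, the level $d$ cannot be lowered in Theorem \ref{main} or in Theorem \ref{mainpol}, by [NV, Example~3.3].
\end{rmk}

\section{Proof of Theorem \ref{mainpol}}

\subsection{Bilinear forms}
We keep the notation of Subsection \ref{chain}. For a $B$-bilinear form $\beta$ on $M_B$ and $g\in\End_B(M_B)$, put
\begin{gather*}
\beta^t(x,y):=\beta(y,x),\qquad g^*\beta(x,y):=\beta(gx,gy),\\
\Psi\beta(x,y):=p\,\sigma\bigl(\beta(F^{-1}x,F^{-1}y)\bigr).
\end{gather*}
The operator $\Psi$ is $\sigma$-linear and commutes with transposition. Under Dieudonn\'e theory, a principal quasi-polarization of $H$ is a perfect alternating form $\psi:M\times M\to W$ with $\Psi\psi=\psi$. We use the same name for such forms.

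For $r\in\mathbb Z$, let $P_r$ be the set of forms $\beta$ such that
$$\beta(L_i,L_j)\subseteq W\quad\text{whenever } i+j=-r.$$
Again it is enough to test two consecutive values of $i$, so $P_r$ is a lattice, and $P_{r+2}=pP_r$. It is stable under transposition. It is also stable under $\Psi$, because $\Psi\beta(L_i,L_j)=\sigma(\beta(L_{i-1},L_{j+1}))$. We need three further properties.

\medskip
(i) \emph{If $\beta\in P_r$, $f\in I_s$ and $g\in I_t$, then $\beta(f\,\cdot\,,g\,\cdot\,)\in P_{r+s+t}$.} This is immediate from the definitions.

\smallskip
(ii) \emph{If $\beta(M,M)\subseteq p^nW$, then $\beta\in P_1$.} Indeed, $L_{n-1}$ and $L_n$ lie in $M$, so $\beta\in p^nP_{1-2n}=P_1$.

\smallskip
(iii) \emph{Every principal quasi-polarization $\psi$ of $(M,F)$ lies in $P_{1-n}$.} Indeed, $\psi(\tau x,\tau y)=\sigma^2(\psi(x,y))$ and $\tau L_{n-1}=L_{n-1}\subseteq M$. So $\psi(\tau^iM,L_{n-1})\subseteq W$ for all $i\ge 0$, that is, $\psi(L_0,L_{n-1})\subseteq W$. As $\Psi\psi=\psi$, we also get $\psi(L_1,L_{n-2})\subseteq W$.

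\begin{prop}\label{newton}
Let $\psi$ and $\chi$ be principal quasi-polarizations of $(M,F)$ with $\chi-\psi\in P_1$. Then $\chi=u^*\psi$ for some automorphism $u$ of $(M,F)$.
\end{prop}

\begin{proof}
Suppose that $\delta:=\chi-\psi$ lies in $P_r$ for some $r\ge 1$. We show how to double $r$.

We first find a $\Psi$-fixed form $\beta\in P_r$ with $\beta-\beta^t=\delta$. For odd $p$ one can take $\delta/2$; the following construction works for all $p$. Since $pL_0\subseteq L_1\subseteq L_0$, there is a basis $(x_a)$ of $M_B$ such that every $L_i$ is spanned by multiples of the $x_a$. In this basis, membership in $P_r$ amounts to a lower bound on the valuation of each matrix entry. So the upper triangular part $\alpha$ of $\delta$ lies in $P_r$, and $\alpha-\alpha^t=\delta$ because $\delta$ is alternating. As $\Psi\delta=\delta$, the form $\Psi\alpha-\alpha$ is symmetric. Proposition \ref{lang}, applied to the symmetric forms in $P_r$, gives a symmetric $\gamma\in P_r$ with $\Psi\gamma-\gamma=\Psi\alpha-\alpha$. Take $\beta:=\alpha-\gamma$.

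Define $w\in\End_B(M_B)$ by $\psi(wx,y)=\beta(x,y)$. It commutes with $F$, since both forms are fixed by $\Psi$. We have $\psi(wL_{-r},M)\subseteq\beta(L_{-r},L_0)\subseteq W$ and $\psi$ is perfect, so $wL_{-r}\subseteq M$. As $M\subseteq L_0\subseteq L_{-r}$, this gives $wM\subseteq M$ and $wL_{-r}\subseteq L_0$. Applying powers of $F$ to the last inclusion shows that $w\in I_r$. By \eqref{unit}, $1+w$ is an automorphism of $(M,F)$. Moreover
$$(1+w)^*\psi=\psi+\beta-\beta^t+\beta(\,\cdot\,,w\,\cdot\,)=\chi+\beta(\,\cdot\,,w\,\cdot\,),$$
and the last term lies in $P_{2r}$ by (i).

Now replace $\psi$ by $(1+w)^*\psi$ and repeat, starting from $r=1$. We obtain elements $w_j\in I_{2^j}$ and automorphisms $u_j=(1+w_0)\cdots(1+w_j)$ of $(M,F)$ with $\chi-u_j^*\psi\in P_{2^{j+1}}$. The lattices $I_r$ and $P_r$ shrink to $0$ as $r\to\infty$. So the $u_j$ converge to an automorphism $u$ of $(M,F)$, and $u^*\psi=\chi$.
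\end{proof}

\subsection{End of the proof}
Suppose that $(H[p^n],\lambda[p^n])\cong(H'[p^n],\lambda'[p^n])$. Identify the two Dieudonn\'e modules as $W$-modules, as in Corollary \ref{cor}. We then have two structures $(F,V,\psi)$ and $(F',V',\psi')$ on $M$ that are congruent modulo $p^n$. Let $h=1+f$ be given by Theorem \ref{lift}. Then $\chi:=h^*\psi'$ is a principal quasi-polarization of $(M,F)$, and
$$\chi-\psi=h^*(\psi'-\psi)+\psi(f\,\cdot\,,h\,\cdot\,)+\psi(\,\cdot\,,f\,\cdot\,).$$
Here $\psi'-\psi\in P_1$ by (ii) and $\psi\in P_{1-n}$ by (iii), while $f\in I_n$ and $h\in I_0$. By (i), all three terms lie in $P_1$. Proposition \ref{newton} gives an automorphism $u$ of $(M,F)$ with $u^*\psi=h^*\psi'$. Therefore $hu^{-1}$ is an isomorphism from $(M,F,\psi)$ to $(M,F',\psi')$, and $(H,\lambda)\cong(H',\lambda')$.

Taking $n=d$ proves Theorem \ref{mainpol}. By Remark \ref{refined}, the same conclusion holds at level $q+1$.\qed

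\end{document}
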